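# Normalization by Oracle Evaluation: Extensional Sums, Existentials and Computation Rules in System Fω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversion in the simply typed λ-calculus remains decidable when sums are given their full η-law. We prove that it is decidable in System Fω with products, sums and existential types, each with its full η-law, over every finite signature of data types and computation rules that terminates relative to oracles. All signatures of positive inductive types and primitive recursive definitions have this property. In particular, identity of proofs is decidable in intuitionistic higher-order logic with the η-laws of all connectives except falsity. The algorithm evaluates a term while an oracle chooses the branch of each neutral term of sum type. It yields a sound and strongly complete normalization function, and neither correctness proof uses a logical relation. Ordinary termination of the rules does not suffice: we give a confluent, strongly normalizing signature whose conversion is undecidable once the η-laws are imposed.

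## 1 Introduction

Berry and Fiore (2025), building on Čubrić, Dybjer and Scott (1998), treat the word problem of the simply typed λ-calculus by constructing a computable function $\mathsf{nf}$ that is *sound* and *strongly complete*:

$$\Gamma\vdash \mathsf{nf}(t)\equiv t,\qquad\qquad \Gamma\vdash t\equiv u\ \Longrightarrow\ \mathsf{nf}(t)=_\alpha\mathsf{nf}(u).$$

Among the extensions they leave open are constants with equations, sums, and polymorphism. We construct such a function for the three together, and for existential types as well.

The difficulty lies in the η-law that makes a sum a coproduct:

$$t[s/z]\ \equiv\ \mathsf{match}\ s\ \{\mathsf{in}_1x\Rightarrow t[\mathsf{in}_1x/z],\ \mathsf{in}_2x\Rightarrow t[\mathsf{in}_2x/z]\}.$$

It allows case analyses to be moved, merged and discarded anywhere in a term. With computation rules, a case analysis can unblock a computation that creates further case analyses. With existential types, merging two eliminations identifies two abstract types, so comparing types requires comparing terms.

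Our evaluator never moves a case analysis. On meeting a neutral term of sum type, it asks an *oracle* which injection that term is. It names the contents of the injection after the neutral term itself, and it names the hidden type of a neutral package in the same way. Under a binder it tries all answers to the queries that mention the bound variable, and records the results in a finite table. A signature is *oracle-terminating* when this process always halts.

### 1.1 Contributions

For System Fω with the βη-laws of $1,\times,\to,\forall,+,\exists$ we prove the following.

1. Over every oracle-terminating signature there is a computable, sound and strongly complete normalization function. Conversion is therefore decidable (Theorem 5.3.3).
2. Every signature of positive inductive types and primitive recursive definitions is oracle-terminating (Theorem 6.2.2). This covers the pure calculus, which is natural deduction for intuitionistic higher-order logic.
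3. There is a finite signature with confluent and strongly normalizing reduction for which conversion is undecidable (Theorem 6.3.2).

We do not treat dependent types or the η-law of the empty type. The metatheory is classical and the proofs have not been mechanized.

### 1.2 Related Work

Earlier work divides according to whether it includes the full η-law for sums.

#### 1.2.1 Extensional Sums

Ghani (1995) proved decidability for binary sums by rewriting, and Lindley (2007) simplified that approach. Altenkirch, Dybjer, Hofmann and Scott (2001) and Balat, Di Cosmo and Fiore (2004) gave accounts by normalization by evaluation. Scherer (2017) added the empty type. These results concern the pure simply typed calculus.

The closest to ours is that of Altenkirch et al. (2001). From it we take the representation of a case analysis as a function on a finite set of tests, and the requirement that a test kept under a binder mention the bound variable. Our worlds adapt the constrained contexts of Fiore and Simpson (1999). Computation with a generic Boolean oracle appears in Coquand and Jaber (2010). Maillard (2024) studies extensional Booleans with a view to dependent types.

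#### 1.2.2 Polymorphism and Computation Rules

Without extensional sums, normalization by evaluation is available for polymorphism (Altenkirch, Hofmann and Streicher, 1996; Abel, 2009) and for rewrite rules (Berger, Eberl and Schwichtenberg, 2003). Breazu-Tannen and Gallier (1991) combine polymorphism with algebraic rewriting. Tatsuta and Mints (2005) normalize second-order natural deduction under permutative conversions, which are weaker than our η-laws. Unrestricted fixed points are inconsistent with coproducts (Huwig and Poigné, 1990), so some condition on the rules is necessary.

Our proof of strong completeness adapts the method of Howe (1996). Our termination proof uses reducibility candidates (Girard, Lafont and Taylor, 1989) and the recursion scheme of Mendler (1991). Nondeterminism as a tool for proving normalization was used by Aschieri and Zorzi (2013).

### 1.3 Organization

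Section 2 fixes the syntax. Section 3 defines evaluation, and Section 4 defines readback and conversion under assumptions. Section 5 proves the normalization function correct. Section 6 determines a large class of oracle-terminating signatures and gives the undecidable example. Section 7 concludes.

## 2 Polymorphic Syntax

### 2.1 Types and Terms

**Definition 2.1.1 (Types).** *Kinds* are given by $\kappa::=*\mid\iota\mid\kappa\to\kappa$, where $\iota$ is a kind of individuals. *Type expressions* are simply typed λ-terms over kinds. They are built from variables, finitely many *type constants*, and the connectives $1,\times,\to,+,\forall_\kappa,\exists_\kappa$. We identify them up to βη-conversion and represent them by normal forms, so their equality is decidable.

A *type* is an expression of kind $*$. It is exactly one of the following:

- *negative*: $1$, $A\times B$, $A\to B$ or $\forall\alpha.A$;
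- *positive*: $A+B$ or $\exists\alpha.A$;
- *atomic*: headed by a variable or a type constant.

Positive and atomic types are *observable*. The *size* of a type is its number of connectives outside atomic types.

We use one notation for both kinds of positive type $P$. For $P=P_1+P_2$, the index set is $I_P=\{1,2\}$ and the list $\vec\alpha$ is empty. For $P=\exists\alpha.P_1$, we have $I_P=\{1\}$ and $\vec\alpha=\alpha$.

**Definition 2.1.2 (Signature).** A *signature* consists of the type constants and finitely many of each of the following.

- *Constructors* $K_{\vec\alpha}:A_K\to D\vec\alpha$, where $D$ is a type constant.
- *Functions* $f_{\vec\alpha}:(S_f,A_f)\to B_f$, where $S_f$ is a sum type or is headed by a type constant.
- *Computation rules* $f_{\vec\alpha}(c(x),y)\equiv r_{f,c}$, exactly one for each function $f$ and each injection or constructor $c$ of $S_f$.

The types in these declarations have their free variables among $\vec\alpha$. The right-hand side $r_{f,c}$ is any term of type $B_f$ in the variables $\vec\alpha,x,y$. It may use every symbol of the signature, including $f$.

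**Definition 2.1.3 (Terms).** Terms, identified up to α-equivalence, are given by

$$\begin{aligned}t::={}&x\mid\langle\rangle\mid\langle t,t\rangle\mid\pi_it\mid\lambda x.t\mid t\,t\mid\lambda\alpha.t\mid t\,C\\ \mid{}&\mathsf{in}_i(\vec C,t)\mid\mathsf{match}\ t\ \{p_i\Rightarrow t_i\}_{i\in I_P}\mid K_{\vec C}(t)\mid f_{\vec C}(t,t),\end{aligned}$$

with the usual typing rules. Thus $\mathsf{in}_i(\vec C,t):P$ when $t:P_i[\vec C/\vec\alpha]$. The *pattern* $p_i=\mathsf{in}_i(\vec\alpha,x)$ binds its variables in $t_i$, and $\vec\alpha$ does not occur in the result type.

All terms are well typed, and every subterm is annotated with its type. We write $\xi$ for a variable of either sort and $e$ for an argument of either sort. We write $c(t)$ for a term $\mathsf{in}_i(\vec C,t)$ or $K_{\vec C}(t)$. A *program* is a term in the empty context.

### 2.2 Conversion

**Definition 2.2.1 (Conversion).** The axioms, oriented for later use, are the following.

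$$\begin{aligned}
(\beta)\quad&(\lambda\xi.t)\,e\rhd t[e/\xi],\qquad \pi_i\langle t_1,t_2\rangle\rhd t_i,\\
&\mathsf{match}\ \mathsf{in}_i(\vec C,u)\ \{p_j\Rightarrow t_j\}\rhd t_i[\vec C/\vec\alpha,u/x],\\
(\delta)\quad&f_{\vec C}(c(u),t)\rhd r_{f,c}[\vec C/\vec\alpha,u/x,t/y],\\
(\eta^-)\quad&\lambda\xi.\,t\,\xi\rhd t,\qquad\langle\pi_1t,\pi_2t\rangle\rhd t,\qquad\langle\rangle\rhd t\quad(t:1),\\
(\eta^+)\quad&\mathsf{match}\ s\ \{p_i\Rightarrow t[p_i/z]\}\rhd t[s/z].
\end{aligned}$$

In the η-laws, neither $\xi$ nor the pattern variables are free in $t$. We write $\Gamma\vdash t\equiv u$ when a finite chain of terms in context $\Gamma$ joins $t$ to $u$, each step applying an axiom to a subterm in either direction.

*Remark.* When $z$ does not occur in $t$, the law $(\eta^+)$ discards an unused elimination. An empty type may be declared as a type constant without constructors, together with an eliminator, but it has no η-law.

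## 3 Oracle Semantics

### 3.1 Values and Oracles

We extend terms and types with *parameters*. A parameter is typed like a variable, but it carries its own kind or type, and substitution does not affect it. A term is *closed* when it has no free ordinary variables. Closed terms may contain parameters, whereas programs do not.

**Definition 3.1.1 (Values).** We define parameters, neutrals, values and tables simultaneously. All are finite objects. Neutrals and values are typed and annotated like the corresponding terms.

- An *atom* $a$ is an identifier in $\mathbb N$ together with a kind or a closed type. Atoms are parameters.
- A *query* is a neutral of positive type. A query $n:P$ has *witnesses*, which are also parameters. They are a type parameter $\tau(n)$ if $P$ is existential, and term parameters $\mathsf{out}_i(n):P_i[\vec\tau(n)/\vec\alpha]$ for $i\in I_P$. The list $\vec\tau(n)$ is empty if $P$ is a sum. We put
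$$p^n_i=\mathsf{in}_i(\vec\tau(n),\mathsf{out}_i(n)).$$
- With $q$ ranging over term parameters, *neutrals* and *values* are
$$n::=q\mid\pi_in\mid n\,V\mid n\,C\mid f_{\vec C}(n,V),\qquad V::=\langle\rangle\mid\langle V,V\rangle\mid\lambda a.F\mid c(V)\mid n.$$
A neutral is a value only at atomic type.
- A *table* $F$ consists of a finite set $\mathrm{dep}\,F$ of queries of sum type and a function from $\{1,2\}^{\mathrm{dep}\,F}$ to values that depends on every one of its arguments.

The *support* $\mathrm{supp}\,X$ is the set of atoms free in $X$, including those inside witnesses and annotations. We say that $X$ *mentions* these atoms. An atom is *fresh* for $X$ if its identifier is not free in $X$.

A value $\lambda a.F$ has type $A\to B$ or $\forall\alpha.B$. Correspondingly, the entries of $F$ have type $B$ or $B[a/\alpha]$. The atom $a$ must be fresh for the type of $\lambda a.F$ and for the other atoms that $F$ mentions. Moreover, **every query in $\mathrm{dep}\,F$ must mention $a$**. We identify values up to renaming of bound atoms.

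Equality of values is decidable. A *renaming* is a permutation of identifiers, and it acts on all these objects.

**Definition 3.1.2 (Oracle).** An *oracle* $\omega$ assigns an index $\omega(n)\in I_P$ to every query $n:P$. The oracle $\omega\lhd_a\omega'$ agrees with $\omega'$ on queries that mention $a$ and with $\omega$ on the others.

The oracles form a product of finite sets, and hence a compact space. We regard a table as a function on oracles. Any function from oracles to values of one type that depends on finitely many queries is given by a unique table.

### 3.2 Evaluation

A *spine* is a context $E::=[\,]\mid E\,e\mid\pi_iE$. Every term is uniquely $E[r]$ with $r$ neither an application nor a projection. For a neutral of observable type, put

$$\uparrow_\omega n=\begin{cases}n&\text{at atomic type,}\\ p^n_{\omega(n)}&\text{at positive type.}\end{cases}$$

**Definition 3.2.1 (Evaluation).** We define two judgements on closed terms inductively. The first, $t\Downarrow_\omega V$, gives a value. The second, $t\downarrow_\omega h$, applies at observable types and gives a *head*. A head is a closed term $c(u)$ or a neutral of atomic type. We omit $\omega$ where it does not change.

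- **(V1)** $t\Downarrow\langle\rangle$ if $t:1$.
- **(V×)** $t\Downarrow\langle V_1,V_2\rangle$ if $\pi_it\Downarrow V_i$ for $i=1,2$.
- **(Vλ)** $t\Downarrow_\omega\lambda a.F$ if $a$ is fresh for $t$ and $t\,a\Downarrow_{\omega\lhd_a\omega'}F(\omega')$ for every oracle $\omega'$.
- **(Vc)** $t\Downarrow c(V)$ if $t\downarrow c(u)$ and $u\Downarrow V$.
- **(Vn)** $t\Downarrow n$ if $t\downarrow n$.
- **(Hc)** $c(u)\downarrow c(u)$.
- **(Hβ)** $E[(\lambda\xi.t)\,e]\downarrow h$ if $E[t[e/\xi]]\downarrow h$. Likewise $E[\pi_i\langle t_1,t_2\rangle]\downarrow h$ if $E[t_i]\downarrow h$.
- **(Hm)** $E[\mathsf{match}\ s\ \{p_j\Rightarrow t_j\}]\downarrow h$ if $s\downarrow\mathsf{in}_i(\vec C,u)$ and $E[t_i[\vec C/\vec\alpha,u/x]]\downarrow h$.
- **(Hδ)** $E[f_{\vec C}(s,t)]\downarrow h$ if $s\downarrow c(u)$ and $E[r_{f,c}[\vec C/\vec\alpha,u/x,t/y]]\downarrow h$.
- **(Hq)** $E[q]\downarrow{\uparrow_\omega}\mathcal E[q]$ if $E\Downarrow\mathcal E$.
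- **(Hf)** $E[f_{\vec C}(s,t)]\downarrow{\uparrow_\omega}\mathcal E[f_{\vec C}(n,V)]$ if $s\downarrow n$, $t\Downarrow V$ and $E\Downarrow\mathcal E$.

Here $E\Downarrow\mathcal E$ abbreviates one premise $u\Downarrow V$ for each term argument $u$ of $E$, and $\mathcal E$ results from replacing those arguments by their values.

Derivations are well-founded trees. Since (Vλ) has infinitely many premises, we measure them by ordinal *rank*. We write $t\leadsto_\omega X$ for either judgement.

**Lemma 3.2.2 (Locality).** *Suppose that $t\leadsto_\omega X$.*

1. *We have $\mathrm{supp}\,X\subseteq\mathrm{supp}\,t$.*
2. *Let $\sigma$ be a renaming, and let $\omega_1(\sigma n)=\omega(n)$ for all queries $n$ with $\mathrm{supp}\,n\subseteq\mathrm{supp}\,t$. Then $\sigma t\leadsto_{\omega_1}\sigma X$, with no increase of rank.*
3. *The result $X$ is unique for this judgement, term and oracle.*

*Moreover, the atom in (Vλ) may be replaced by any other fresh atom of the same kind or type, with no increase of rank.*

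*Proof.* We argue by simultaneous induction on rank. Outside (Vλ), the subjects of the premises and any query passed to $\uparrow_\omega$ are supported in $\mathrm{supp}\,t$. The term and the results of earlier premises determine which rule applies. These cases follow at once.

Consider (Vλ). For (2), given $\omega_1'$, apply the induction hypothesis to the premise indexed by $\omega'=\omega_1'\circ\sigma$. This is permitted because

$$(\omega_1\lhd_{\sigma a}\omega_1')(\sigma n)=(\omega\lhd_a\omega')(n)$$

whenever $n$ is supported in $\mathrm{supp}\,t\cup\{a\}$. Taking $\sigma$ to exchange two fresh identifiers proves the final assertion.

For (3), we may therefore use the same atom as any competing derivation. The two tables then agree by the induction hypothesis.

For (1), the entries of $F$ are supported in $\mathrm{supp}\,t\cup\{a\}$. By (2) and (3) for the premises, so are the queries on which $F$ depends. ∎

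**Lemma 3.2.3 (Effectivity).**

1. *There is an algorithm that, given $t$ and access to $\omega$, returns $X$ whenever $t\leadsto_\omega X$.*
2. *If $a$ is fresh for $t$ and $t\,a$ has a value under every $\omega\lhd_a\omega'$, then $t$ has a value under $\omega$.*

*Proof.* The algorithm follows the rules. For (Vλ) it chooses a fresh $a$ and runs itself on $t\,a$. It passes queries not mentioning $a$ to $\omega$. At each new query mentioning $a$, it branches over the possible answers and remembers its choice.

Every path in this finitely branching tree is the run under some $\omega\lhd_a\omega'$. If all these runs halt, the tree is finite by König's lemma, and the table can be computed from it. Induction on rank gives (1).

Under the hypothesis of (2), all the runs halt by (1). Their results therefore form a table that depends only on queries mentioning $a$. By Lemma 3.2.2 it is supported in $\mathrm{supp}\,t\cup\{a\}$, so (Vλ) applies. ∎

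*Remark.* Every neutral mentions an atom. By Lemma 3.2.2, the value of a program is therefore independent of the oracle.

## 4 Local Structure of Syntax

To turn a value into a term we must bind each witness by eliminating its query. This section constructs those eliminations and the equational reasoning available beneath them.

### 4.1 Readback

**Definition 4.1.1 (Assumptions).** An *assumption* is a pair $(n,i)$ with $n:P$ a query and $i\in I_P$. A set of assumptions *decides* $n$ if it contains some $(n,i)$. It is *consistent* if it contains at most one such pair for each $n$. We identify an oracle with its graph.

The set $N(X)$ of assumptions *needed* by a term, type, neutral, value or table is defined recursively:

$$\begin{aligned}
N(\mathsf{out}_i(n))&=\{(n,i)\}\cup N(n),\qquad N(\tau(n))=\{(n,1)\}\cup N(n),\\
N(F)&=\textstyle\bigcup_{n\in\mathrm{dep}\,F}N(n)\ \cup\ \bigcup_\omega N(F(\omega)),\\
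N(\lambda a.F)&=N(T)\cup\{(n,i)\in N(F)\mid a\notin\mathrm{supp}\,n\},
\end{aligned}$$

where $T$ is the type of $\lambda a.F$. In all other cases, $N$ is the union over the constituents, annotations included.

If $(n,i)\in N(X)$, then $N(n)\subseteq N(X)$, $\mathrm{supp}\,n\subseteq\mathrm{supp}\,X$, and $n$ is a strictly smaller object than $X$.

**Construction 4.1.2 (Readback).** We define a partial map $\ulcorner-\urcorner$ from values and neutrals to terms. It fixes parameters and commutes with every former except $\lambda a.F$.

For $\lambda a.F$, choose the identifier of $a$ larger than all the free identifiers. Put $w_F=N(\lambda a.F)$. Let $U$ be the set of queries that mention $a$ and either lie in $\mathrm{dep}\,F$ or are decided by $N(F)$. To order $U$, renumber the free identifiers of $F$ as $0,1,\dots$ in increasing order and compare Gödel numbers.

For a consistent set $v$ of assumptions about $U$, define $T(v)$ as follows.

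- Suppose that some $n\in U$ is undecided by $v$ and satisfies $N(n)\subseteq w_F\cup v$. Take the first such $n$ and put
$$T(v)=\mathsf{match}\ \ulcorner n\urcorner\ \{p^n_i\Rightarrow T(v\cup\{(n,i)\})\}.$$
- Otherwise $v$ is a *leaf*. Extend it to an oracle $\omega_v$ by answering $1$ elsewhere. Put $T(v)=\ulcorner F(\omega_v)\urcorner$, provided that $N(F(\omega_v))\subseteq w_F\cup v$.

Finally, put $\ulcorner\lambda a.F\urcorner=\lambda a.T(\emptyset)$. Parameters in binding position become ordinary bound variables. We call $X$ *readable* if $\ulcorner X\urcorner$ is defined. For a head $c(u)$, we put $\ulcorner c(u)\urcorner=c(u)$.

**Lemma 4.1.3.** *Readback is computable and independent of the choice of $a$. If $X$ is readable, then $\ulcorner X\urcorner$ is a closed term of the type of $X$, with $\mathrm{supp}\ulcorner X\urcorner\subseteq\mathrm{supp}\,X$ and $N(\ulcorner X\urcorner)\subseteq N(X)$.*

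*Proof.* By induction, readback commutes with renamings that are increasing on the free identifiers, because these preserve the order on $U$. The same induction gives independence of $a$.

The scrutinee or leaf at $v$ needs only assumptions in $w_F\cup v$, and the witnesses of $v$ have been bound above it. So every parameter mentioning $a$ is bound. Each binder comes after the parameters on which its type depends. No witness mentioning $a$ occurs in the type of the body, so no abstract type escapes. ∎

### 4.2 Local Conversion

**Definition 4.2.1 (World).** Let $\Delta$ be a finite set of atoms and $w$ a finite consistent set of assumptions. An object $X$ is *over* $W=(\Delta,w)$ if $\mathrm{supp}\,X\subseteq\Delta$ and $N(X)\subseteq w$.

We call $W$ a *world* if every atom of $\Delta$ is over $W$, and every query decided by $w$ is readable and over $W$. The *parameters of $W$* are the atoms of $\Delta$ and the witnesses $\vec\tau(n),\mathsf{out}_i(n)$ for $(n,i)\in w$.

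**Definition 4.2.2 (Local Conversion).** A *frame* for $W$ is a program $G[\,]$ with a typed hole, in which parameters may serve as bound variables, such that:

- the variables bound above the hole are distinct and include the parameters of $W$, with their own kinds and types;
- for each $(n,i)\in w$, the hole lies in a branch with pattern $p_i^n$ of a match with scrutinee $\ulcorner n\urcorner$.

For closed terms $t,u$ of the same type over $W$, we write $t\equiv_Wu$ if $\vdash G[t]\equiv G[u]$ for every frame $G$ with a hole of that type.

Variables bound by $G$ that are not parameters of $W$ may be renamed without affecting this condition. For the empty world, local conversion is conversion of programs.

**Lemma 4.2.3.** *Let $W=(\Delta,w)$ be a world.*

1. *The relation $\equiv_W$ is an equivalence that contains the axiom instances over $W$. It is preserved by enlarging the world, and by contexts over $W$ that bind nothing above the hole.*
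2. *If $a\notin\Delta$ and $t\equiv_{(\Delta\cup\{a\},w)}u$, then $\lambda a.t\equiv_W\lambda a.u$.*
3. *If $(n,i)\in w$, then $\ulcorner n\urcorner\equiv_Wp_i^n$.*
4. *Let $n$ be a readable query over $W$ that $w$ does not decide, and let $t$ be over $W$. If $t\equiv_{(\Delta,w\cup\{(n,i)\})}u_i$ for each $i$, then $t\equiv_W\mathsf{match}\ \ulcorner n\urcorner\ \{p_i^n\Rightarrow u_i\}$.*

*Proof.* Part (1) is immediate from the definition. For (2), rename so that $G$ does not bind $a$. Then $G[\lambda a.[\,]]$ is a frame for the larger world.

For (3), put $s=\ulcorner n\urcorner$. A frame has a subterm

$$\mathsf{match}\ s\ \{p_i^n\Rightarrow G_1[\,],\ \dots\}.$$

For a new variable $z$, let $M=\mathsf{match}\ z\ \{p_i^n\Rightarrow G_1[z],\dots\}$. The context $G_1$ captures no variable of $s$, because the binders above the hole are distinct. So $M[s/z]$ is the displayed subterm with $s$ in the hole. Using fresh patterns $p_j'$, the laws $(\eta^+)$ and $(\beta)$ give

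$$M[s/z]\equiv\mathsf{match}\ s\ \{p_j'\Rightarrow M[p_j'/z]\}\equiv\mathsf{match}\ s\ \{p_i^n\Rightarrow G_1[p_i^n],\ \dots\}.$$

For (4), rename so that $G$ binds no witness of $n$. By $(\eta^+)$,

$$G[t]\equiv G[\mathsf{match}\ \ulcorner n\urcorner\ \{p_i^n\Rightarrow t\}].$$

The context of branch $i$ is a frame for $(\Delta,w\cup\{(n,i)\})$. We may therefore replace $t$ by $u_i$, one branch at a time. ∎

**Lemma 4.2.4 (Covering).** *Let $(\Delta,w),(\Delta,w_1),\dots,(\Delta,w_k)$ be worlds such that every oracle containing $w$ contains some $w_j$. Let $t,u$ be over $(\Delta,w)$. If $t\equiv_{(\Delta,w_j)}u$ whenever $w\cup w_j$ is consistent, then $t\equiv_{(\Delta,w)}u$.*

*Proof.* We use induction on the number of queries decided by some $w_j$ but not by $w$.

Suppose that one such query $n$ is over $(\Delta,w)$. The induction hypothesis applies to each $w\cup\{(n,i)\}$. Lemma 4.2.3(4) and $(\eta^+)$ then give

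$$t\equiv_{(\Delta,w)}\mathsf{match}\ \ulcorner n\urcorner\ \{p_i^n\Rightarrow u\}\equiv_{(\Delta,w)}u.$$

Otherwise, choose an oracle containing $w$ and some $w_j$ that it contains. If $w_j\not\subseteq w$, take $(n,i)\in w_j\setminus w$ with $n$ smallest. Then $N(n)\subseteq w$ and $w$ does not decide $n$, which is the case just excluded. Hence $w_j\subseteq w$, and Lemma 4.2.3(1) applies. ∎

## 5 Computational Application: Normalization by Oracle Evaluation

Sections 5.1 and 5.2 apply to every signature. Termination is first assumed in Section 5.3.

### 5.1 Soundness

**Lemma 5.1.1.** *Let $t$ be over a world $(\Delta,w_0)$ with $w_0\subseteq\omega$, and let $t\leadsto_\omega X$. There is a world $W=(\Delta,w)$ with $w_0\subseteq w\subseteq\omega$ such that:*

- *(a) $X$ is readable and over $W$, and $t\equiv_W\ulcorner X\urcorner$;*
- *(b) $t\leadsto_{\omega_1}X$ for every oracle $\omega_1\supseteq w$.*

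*Proof.* We use induction on rank. For each rule other than (Vλ), apply the induction hypothesis to the premises in order, enlarging the world each time.

Rules (V1) and (V×) then follow by $(\eta^-)$. Rules (Vc), (Vn) and (Hc) follow by congruence, and (Hβ) follows by $(\beta)$. In (Hm) and (Hδ), the first premise makes the scrutinee locally convertible with its head. One use of $(\beta)$ or $(\delta)$ leads to the subject of the second premise.

In (Hq) and (Hf), congruence gives $t\equiv_W\ulcorner n\urcorner$ for the resulting neutral $n$, which is readable and over the current world. If $n$ is a query, add $(n,\omega(n))$ to the world and use Lemma 4.2.3(3). In all these cases (b) follows from (b) for the premises, because the world also records any answer used by the rule itself.

It remains to treat (Vλ), where $X=\lambda a.F$. Choose the identifier of $a$ larger than all those of $\Delta$, and put $\Delta'=\Delta\cup\{a\}$.

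*Choice of the world.* For each $\omega'$, the induction hypothesis for $t\,a$ over $(\Delta',w_0)$ gives a world whose assumptions lie in $\omega\lhd_a\omega'$. Those of its assumptions that mention $a$ define an open neighbourhood of $\omega'$. By compactness, finitely many of these neighbourhoods cover all oracles.

Call the corresponding worlds $(\Delta',w_j)$ and the corresponding values $V_j$. Write $w_j=w_j^\circ\cup w_j^a$, where $w_j^a$ is the part that mentions $a$. Put

$$w=\bigcup_jw_j^\circ.$$

Then $W=(\Delta,w)$ is a world and $w_0\subseteq w\subseteq\omega$. By (b) for the premises and uniqueness of values,

$$w_j^a\subseteq\omega'\quad\Longrightarrow\quad F(\omega')=V_j.\tag{1}$$

If $\omega_1\supseteq w$ and $\omega'\supseteq w_j^a$, then $\omega_1\lhd_a\omega'\supseteq w_j$. So all the premises of (Vλ) hold for $\omega_1$, which proves (b).

By (1), every entry of $F$ is some $V_j$, and every query in $\mathrm{dep}\,F$ is decided by some $w_j^a$. In the notation of Construction 4.1.2, it follows that $w_F\subseteq w$ and that all queries in $U$ are readable. In particular, $X$ is over $W$.

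*The leaves.* Let $v$ be a leaf, and choose $j$ with $w_j^a\subseteq\omega_v$. We claim that

$$(n,i)\in w_j^a\ \text{ and }\ n\in U\quad\Longrightarrow\quad(n,i)\in v.\tag{2}$$

We argue by induction on the size of $n$. We have $N(n)\subseteq w_j\cap N(F)$. The members of $N(n)$ that do not mention $a$ lie in $w_F$. The others lie in $v$ by induction. Since $v$ is a leaf, it therefore decides $n$, and its answer is $\omega_v(n)=i$. This proves (2).

The table $F$ depends only on queries in $U$. By (1) and (2), it takes the value $V_j$ at every oracle containing $v$. Also $N(V_j)\subseteq w_j\cap N(F)\subseteq w_F\cup v$. Thus $T(v)=\ulcorner V_j\urcorner$ is defined, and so $X$ is readable.

*The conversion.* Every oracle containing $w\cup v$ contains some $w_l$. If $w_l$ is consistent with $w\cup v$, then $V_l=V_j$ by (1), so $t\,a\equiv_{(\Delta',w_l)}T(v)$. Lemma 4.2.4 gives

$$t\,a\equiv_{(\Delta',w\cup v)}T(v).$$

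Lemma 4.2.3(4) carries this relation from the leaves to $v=\emptyset$. By $(\eta^-)$ and Lemma 4.2.3(2),

$$t\equiv_W\lambda a.\,t\,a\equiv_W\lambda a.T(\emptyset)=\ulcorner X\urcorner.\qquad∎$$

**Theorem 5.1.2 (Soundness).** *If a program $t$ has value $V$, then $\ulcorner V\urcorner$ is a program and $\vdash t\equiv\ulcorner V\urcorner$.*

*Proof.* Apply Lemma 5.1.1 to the empty world. Every query mentions an atom, so the resulting world is again empty. ∎

### 5.2 Strong Completeness

We show that applying an axiom from left to right preserves values. The only substantial case is $(\eta^+)$. Its left side evaluates $s$ once, whereas its right side may evaluate $s$ many times, including beneath binders where the oracle has been changed.

**Definition 5.2.1 (Simulation).** For an oracle $\omega$, let $\preceq_\omega$ be the least relation, between terms of the same type in the same context, that is closed under the following rules. The terms may contain parameters.

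- **(R1)** $t\preceq u$ if $t$ and $u$ have the same outermost former, with the same type arguments and annotations, and their immediate subterms are related. In particular, each variable and parameter is related to itself.
- **(R2)** $t\preceq u'$ if $t\preceq u$ and $u\rhd u'$ is an instance of $(\beta)$, $(\delta)$ or $(\eta^-)$.
- **(R3)** $\mathsf{match}\ s\ \{p_i\Rightarrow t[p_i/z]\}\preceq t'[s'/z]$ if $s\preceq s'$ and $t\preceq t'$, where the pattern variables are fresh.
- **(R4)** $\mathsf{in}_i(\vec C,u)\preceq s$ if both terms are closed, $s\downarrow_\omega\mathsf{in}_i(\vec C,u')$, and $u\preceq u'$ in the empty context.

**Lemma 5.2.2.**

1. *The relation $\preceq_\omega$ is reflexive and is preserved by weakening and by type substitution. If $t\preceq t'$ and $u\preceq u'$, then $t[u/x]\preceq t'[u'/x]$.*
2. *If $t\preceq_\omega u$, then $t\preceq_{\omega\lhd_a\omega'}u$ for all $\omega'$, provided that the identifier of $a$ avoids a certain finite set.*
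3. *If $u\rhd u'$ is a closed instance of $(\beta)$, $(\delta)$ or $(\eta^-)$, and $E[u]\downarrow h$, then $E[u']\downarrow h$.*

*Proof.* Reflexivity follows from (R1). The rest of (1) is by induction on derivations: axioms are stable under substitution, and substitution does not affect the conclusion of (R4).

For (2), choose $a$ fresh for the finitely many terms in instances of (R4), and use Lemma 3.2.2.

For (3), the cases $(\beta)$ and $(\delta)$ follow by inverting the last rule of the evaluation. For the η-laws of abstractions and pairs, $E$ begins with an elimination, because $E[u]$ has observable type. Inverting (Hβ) then gives $E[u']\downarrow h$. No spine leads from $1$ to an observable type, so the remaining case is vacuous. ∎

Relate spines argument by argument, requiring equal type arguments. Relate two heads when they are the same neutral, or are $c(u)$ and $c(u')$ with $u\preceq u'$.

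**Lemma 5.2.3.** *Let $t\preceq_\omega u$ be closed.*

1. *If $t\Downarrow_\omega V$, then $u\Downarrow_\omega V$.*
2. *If $E\preceq_\omega E'$ and $E[t]\downarrow_\omega h$, then $E'[u]\downarrow_\omega h'$ for some $h'$ with $h\preceq_\omega h'$.*

*Proof.* We use an outer induction on the rank of the given evaluation, for all oracles at once.

For (1), the rules other than (Vλ) follow directly from the induction hypothesis. For (Vλ), choose $a$ fresh for $t$ and $u$ and as in Lemma 5.2.2(2). Then $t\,a\preceq_{\omega\lhd_a\omega'}u\,a$ for every $\omega'$, so the same table serves for $u$.

For (2), we use an inner induction on the derivation of $t\preceq u$.

*Case (R1).* We distinguish the outermost former.

- For an application or projection, move that elimination into the spines and use the inner hypothesis.
- For an abstraction or pair, the last evaluation rule is (Hβ). The contracta are related by Lemma 5.2.2(1), and the outer hypothesis applies.
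- For $c(-)$, the spines are empty and (Hc) applies.
- For a match or a function evaluated by (Hm) or (Hδ), the outer hypothesis gives the two scrutinees related heads. Both sides therefore select the same branch or rule. The contracta are related by Lemma 5.2.2(1), and the outer hypothesis applies again.
- For a parameter or a function evaluated by (Hq) or (Hf), the outer hypothesis gives identical results for all premises. Both sides form the same neutral and obtain the same head.

*Case (R2).* Use the inner hypothesis and Lemma 5.2.2(3).

*Case (R3).* Here $t=\mathsf{match}\ s\ \{p_i\Rightarrow t_0[p_i/z]\}$ and $u=t_0'[s'/z]$. The premises of (Hm) are

$$s\downarrow\mathsf{in}_i(\vec C,r)\qquad\text{and}\qquad E[t_0[\mathsf{in}_i(\vec C,r)/z]]\downarrow h.$$

The outer hypothesis for the first gives $s'\downarrow\mathsf{in}_i(\vec C,r')$ with $r\preceq r'$. Hence $\mathsf{in}_i(\vec C,r)\preceq s'$ by (R4), and $t_0[\mathsf{in}_i(\vec C,r)/z]\preceq u$ by substitution. Now apply the outer hypothesis to the second premise.

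*Case (R4).* The spines are empty and $h=t$. The premises of (R4) supply $h'$. ∎

**Theorem 5.2.4 (Preservation).** *Let a program $u$ result from a program $t$ by applying one axiom from left to right to a subterm. Then $t\preceq_\omega u$ for every $\omega$. In particular, if $t$ has value $V$, then so does $u$.*

*Proof.* Reflexivity with (R2) or (R3) relates the two sides of the axiom. Rule (R1) extends this to $t\preceq_\omega u$. Apply Lemma 5.2.3. ∎

### 5.3 Sound and Strongly Complete Normalization

**Definition 5.3.1 (Oracle Termination).** A signature is *oracle-terminating* if every program over it has a value.

Through (Vλ), this requires the bodies of abstractions to terminate whatever the oracle answers.

**Definition 5.3.2 (nf).** For a term $t$ in context $\Gamma=\xi_1,\dots,\xi_k$, let $V$ be the value of the program $\lambda\xi_1\dots\lambda\xi_k.t$. Put

$$\mathsf{nf}(t)=\ulcorner V\urcorner\,\xi_1\cdots\xi_k.$$

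**Theorem 5.3.3 (Correctness).** *Over an oracle-terminating signature, $\mathsf{nf}$ is total, computable, sound and strongly complete. Consequently, conversion is decidable.*

*Proof.* Totality, computability and soundness follow from Lemma 3.2.3, Lemma 4.1.3, Theorem 5.1.2 and $(\beta)$.

Suppose that $\Gamma\vdash t\equiv u$. Abstracting $\Gamma$ in a conversion chain gives a chain of programs, each of which has a unique value. By Theorem 5.2.4, adjacent programs have the same value, whichever way the step between them is oriented. Thus $\mathsf{nf}(t)=_\alpha\mathsf{nf}(u)$.

Conversely, this equality implies $\Gamma\vdash t\equiv u$ by soundness. ∎

### 5.4 Examples

Put $\mathsf{Bool}=1+1$, $\mathsf{tt}=\mathsf{in}_1\langle\rangle$ and $\mathsf{ff}=\mathsf{in}_2\langle\rangle$. Let $o$ be an atomic type. We read free variables as atoms.

**Example 5.4.1 (Booleans).** Let $g:\mathsf{Bool}\to\mathsf{Bool}$ and $b:\mathsf{Bool}$. An oracle determines a map $\varphi(i)=\omega(g\,(\mathsf{in}_i\langle\rangle))$ on $\{1,2\}$. Since $\varphi^3=\varphi$, the terms $g(g(g\,b))$ and $g\,b$ have equal values under every oracle. They are therefore convertible.

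**Example 5.4.2 (Abstract Types).** Add $m:\mathsf{Bool}\to\exists\alpha.\alpha$ and $k:\forall\alpha.\forall\alpha'.\,\alpha\to\alpha'\to o$. Omitting $\mathsf{in}_1$ from existential patterns, consider

$$\mathsf{match}\ m(g\,b)\ \{(\alpha,x)\Rightarrow\mathsf{match}\ m(g(g(g\,b)))\ \{(\alpha',x')\Rightarrow k\,\alpha\,\alpha'\,x\,x'\}\}.$$

Both scrutinees produce the same query and so receive the same witnesses. The term is therefore convertible with

$$\mathsf{match}\ m(g\,b)\ \{(\alpha,x)\Rightarrow k\,\alpha\,\alpha\,x\,x\}.$$

## 6 Termination

### 6.1 Erratic Reduction

We give a sufficient condition for oracle termination in terms of untyped rewriting.

**Definition 6.1.1 (Erratic Reduction).** The *erasure* $\lfloor t\rfloor$ is an untyped term with an additional inert constant $\bullet$. Term parameters become $\bullet$. A type abstraction becomes a vacuous abstraction, and $t\,C$ becomes $\lfloor t\rfloor\,\bullet$. All other type information is deleted.

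*Erratic reduction* $\to$ is the compatible closure of the erased rules $(\beta)$ and $(\delta)$ together with the *guesses*

$$\mathsf{match}\ M\ \{x.M_j\}\to M_i[\bullet/x],\qquad f(M,L)\to\lfloor r_{f,\mathsf{in}_i}\rfloor[\bullet/x,L/y].$$

The index $i$ is arbitrary. The second guess applies only when $S_f$ is a sum.

**Theorem 6.1.2.** *If the erasure of every closed term is strongly normalizing under erratic reduction, then the signature is oracle-terminating.*

*Proof.* Call a closed term *total* if it has a value under every oracle. Call a spine *generic* if all its arguments are parameters. We first make three observations.

(i) If $s\downarrow c(u)$, then either $\lfloor s\rfloor\to^*\lfloor c(u)\rfloor$, or $s$ has positive type and $u$ is a parameter. Consequently, whenever the first premise of (Hm) or (Hδ) holds, the erased subject of the conclusion reduces in at least one step to the erased subject of the second premise. In the parameter case, that step is a guess. The two assertions follow together by induction on evaluation.

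(ii) If $E[t]$ is total for every generic $E$ leading to an observable type, then $t$ is total. This follows by induction on the size of the type of $t$, using Lemma 3.2.3(2). Substituting a type parameter for a variable does not change the size of a type.

(iii) Every term parameter $q$ is total, by induction on the size of its type. Indeed, in $E[q]$ with $E$ generic, the term arguments and any witness returned by (Hq) are parameters of smaller type. Now apply (ii).

Write $M\succ M'$ if $M\to M'$, or if $M'$ is an immediate subterm of $M$ with any bound variable replaced by $\bullet$. An infinite $\succ$-chain contains infinitely many reductions. These lift to the original term, since $\bullet$ enables no redex that a variable does not. Hence $\succ$ is well founded below strongly normalizing terms.

We prove the following by induction on $\lfloor t\rfloor$ along $\succ^+$:

> For every oracle and every generic $E$ leading to an observable type, $E[t]$ has a head. If that head is $c(u)$, then $u$ is total.

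By (ii), this property implies that $t$ is total. Write $t=E_0[r]$ with $r$ neither an application nor a projection.

- If $r=\langle\rangle$, there is no such $E$.
- If $r=c(u)$, both spines are empty, and $u$ is total by induction.
- If $r$ is an abstraction or a pair, apply (Hβ). When $E_0$ is nonempty, this contracts a redex of $t$. When $E_0$ is empty, it passes to a component of $t$, or to its body instantiated with a parameter. The induction hypothesis applies in both cases.
- If $r$ is a parameter, the arguments in $E_0$ are total by induction and those in $E$ are total by (iii). So (Hq) applies, and any witness it returns is total by (iii).
- If $r$ is a match or a function call, its scrutinee has a head by induction. For a head $c(u)$, observation (i) lets us apply the induction hypothesis to the contractum. For a neutral head, (Hf) applies as in the preceding case. ∎

### 6.2 Inductive Signatures

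**Definition 6.2.1 (Inductive Signature).** A signature is *inductive* if it is built by successive declarations of the following three forms.

- A type constant of any kind, without constructors.
- A type constant $D$ with constructors $K_j:A_j[D\vec\beta/\gamma]\to D\vec\beta$. Each $A_j$ is a type over the earlier signature in which $\gamma:*$ occurs only positively. This means that each occurrence lies to the left of an even number of arrows and outside the arguments of atomic types.
- A function $f_{\vec\alpha}$ with $S_f=D\vec C$ and
$$r_{f,K_j}=r_j[\,S_f/\gamma,\ \lambda x.\lambda y.f_{\vec\alpha}(x,y)/g,\ \lambda x.x/d\,].$$
Here $r_j:B_f$ is a term over the earlier signature, in the context
$$\vec\alpha,\ \gamma:*,\ g:\gamma\to A_f\to B_f,\ d:\gamma\to S_f,\ x:A_j[\vec C/\vec\beta],\ y:A_f.$$

The last form is Mendler's primitive recursion. It includes the usual recursors for natural numbers, lists and infinitely branching trees, at all result types.

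**Theorem 6.2.2.** *Every inductive signature is oracle-terminating.*

*Proof.* We verify the hypothesis of Theorem 6.1.2 by reducibility. Erratic reduction is finitely branching and stable under substitution. Let $SN$ be its set of strongly normalizing terms. The *introductions* are abstractions, pairs, $\langle\rangle$, injections and constructor terms.

*Candidates.* A candidate is a subset of $SN$ that is closed under reduction and contains each non-introduction whose one-step reducts it all contains. Every candidate contains $\bullet$ and the variables. Candidates are closed under nonempty intersections and, by finite branching, under directed unions. The terms of $SN$ that never reduce to an introduction form a candidate. So no member of the least candidate $X_\bot$ reduces to an introduction.

*Types.* Interpret $*$ by the set of candidates, $\iota$ by a singleton, and arrow kinds by full function spaces. Interpret $1$ by $SN$, and the other connectives by

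$$\begin{aligned}
X\to Y&=\{M\mid M\,L\in Y\text{ for all }L\in X\},\\
X_1\times X_2&=\{M\mid\pi_iM\in X_i\text{ for }i=1,2\},\\
\forall\Phi&=\{M\mid M\,\bullet\in\Phi(\theta)\text{ for all }\theta\},\\
X_1+X_2&=\{M\in SN\mid M\to^*\mathsf{in}_iL\text{ implies }L\in X_i\},\\
\exists\Phi&=\{M\in SN\mid M\to^*\mathsf{in}_1L\text{ implies }L\in\Phi(\theta)\text{ for some }\theta\}.
\end{aligned}$$

These are candidates by the usual arguments, since guesses create no redex at the root of an application or a projection. The interpretation respects substitution and βη-equality of type expressions.

*Terms.* Suppose that the constructors and functions in a term respect the interpretations of their declared types. We show by induction on typing that its erasure lies in the interpretation of its type, under any substitution that respects the interpretation of the context.

Only the case of a match differs from the standard proof. Let $M\in[\![P]\!]$. Suppose that $M_i[L/x]\in Y$ for all $L\in[\![P_i]\!]$, under every interpretation of $\vec\alpha$. The terms $M$ and $M_i$ are strongly normalizing, and we use induction on the sum of their reduction heights. An internal reduct of the match lies in $Y$ by this induction. A β-reduct lies in $Y$ by the definition of $[\![P]\!]$. A guess lies in $Y$ because $\bullet\in[\![P_i]\!]$. Hence the match lies in $Y$.

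*Declarations.* We treat the declarations in order, always using the reduction relation of the whole signature. Constants declared by the first form are interpreted arbitrarily, except that those whose kind ends in $*$ are given the constant value $X_\bot$.

For a data type $D$, fix an interpretation of $\vec\beta$ and put

$$\Psi(X)=\{M\in SN\mid M\to^*K_j(L)\text{ implies }L\in[\![A_j]\!]_{\gamma:=X}\}.$$

By positivity, $\Psi$ is a monotone operator on candidates. Put $X_0=X_\bot$ and $X_{\rho+1}=\Psi(X_\rho)$, and take unions at limit ordinals. This increasing sequence reaches a fixed point, which we take as $[\![D\vec\beta]\!]$. The constructors respect it.

For a function $f$, fix an interpretation of $\vec\alpha$. We show by induction on $\rho$ that

$$M\in X_\rho,\quad L\in[\![A_f]\!]\quad\Longrightarrow\quad f(M,L)\in[\![B_f]\!].$$

Limit stages are immediate. At the other stages, an inner induction on reduction heights handles internal reducts. No guess applies, because $S_f$ is not a sum. At stage $0$ there is no root redex, and this also covers functions on constants without constructors.

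At stage $\rho+1$, a root redex has $M=K_j(M')$ with $M'\in[\![A_j]\!]_{\gamma:=X_\rho}$. The induction hypothesis and the inclusion $X_\rho\subseteq[\![S_f]\!]$ give

$$\lambda x.\lambda y.f(x,y)\in X_\rho\to[\![A_f]\!]\to[\![B_f]\!],\qquad\lambda x.x\in X_\rho\to[\![S_f]\!].$$

Apply the result on terms to $r_j$, with $\gamma:=X_\rho$. It shows that the contractum lies in $[\![B_f]\!]$.

Finally, term parameters erase to $\bullet$, which belongs to every candidate. So the erasure of every closed term is strongly normalizing. ∎

**Corollary 6.2.3.** *Conversion is decidable in System Fω with positive inductive types, primitive recursion, and the full βη-laws of $1,\times,\to,\forall,+,\exists$.*

*Remark.* Reading $*$ as the kind of propositions, and type constants as predicate and function symbols, this decides identity of proofs in intuitionistic higher-order logic. Falsity is present without its η-law. That law would identify all proofs in an inconsistent context, and so would tie conversion to provability.

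### 6.3 A Terminating Signature with Undecidable Conversion

Iteration can be defined by matching on a number, or by testing it for zero and taking its predecessor. Corollary 6.2.3 covers the first definition. The second also terminates, but an oracle may claim that $n,\ \mathsf{pred}\,n,\ \mathsf{pred}(\mathsf{pred}\,n),\dots$ are all nonzero.

**Construction 6.3.1.** Start with the inductive signature of $\mathsf{Nat}$, with constructors $\mathsf{zero}$ and $\mathsf{succ}$, its recursor, and functions $\mathsf{iszero}$ and $\mathsf{pred}$ with the usual rules. We suppress their unused second arguments. Put $B=\mathsf{Nat}\to\mathsf{Bool}$, and add the function

$$\mathsf{loop}:\bigl(\mathsf{Bool},\ \mathsf{Nat}\times(B\times(B\to B))\bigr)\to B.$$

Writing $\mathsf{it}(n,u)$ for $\mathsf{loop}(\mathsf{iszero}\,n,\langle n,u\rangle)$, its rules are

$$\mathsf{loop}(\mathsf{in}_1x,y)\equiv\pi_1\pi_2y,\qquad\mathsf{loop}(\mathsf{in}_2x,y)\equiv(\pi_2\pi_2y)\ \mathsf{it}(\mathsf{pred}(\pi_1y),\pi_2y).$$

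**Theorem 6.3.2.** *For this signature, βδ-reduction is confluent and strongly normalizing, but conversion is undecidable.*

*Proof.* *Termination.* The typed and the erased βδ-rules are left-linear and have no overlaps, so both reductions are confluent. Each typed step erases to a step. It therefore suffices to repeat the reducibility argument of Theorem 6.2.2 without guesses, and to check that $\mathsf{loop}(M,L)\in[\![B]\!]$ for reducible $M$ and $L$.

If $M$ does not reduce to a right injection, only the first rule can fire. Induction on reduction heights then suffices.

In general, let $\ell(L)$ be the number of leading successors in the normal form of $\pi_1L$. We use induction on $\ell(L)$, and then on reduction heights. If $\ell(L)>0$, the recursive call in the second rule has smaller $\ell$. If $\ell(L)=0$, the normal form of $\mathsf{pred}(\pi_1L)$ is not a successor. So $\mathsf{iszero}(\mathsf{pred}(\pi_1L))$ does not reduce to a right injection, and the recursive call falls under the first case.

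*Consistency.* By induction on reduction and subterms, every program of observable type has a head $c(u)$ to which it reduces. No neutral arises, because there are no parameters. By Theorem 5.2.4 and Lemma 5.2.3(2), adjacent programs in a conversion chain at $\mathsf{Bool}$ have the same head injection. Thus $\mathsf{tt}\not\equiv\mathsf{ff}$.

*Undecidability.* Enumerate the Turing machines with Boolean output. The set of machines that halt with $\mathsf{tt}$ and the set of those that halt with $\mathsf{ff}$ are recursively inseparable.

By primitive recursion there is a program $R:\mathsf{Nat}\to\mathsf{Nat}\to1+\mathsf{Bool}$ with the following behaviour on numerals. The term $R\,\bar e\,\bar j$ reduces to $\mathsf{in}_2b$ if machine $e$ halts within $j$ steps with output $b$, and to $\mathsf{in}_1\langle\rangle$ otherwise. Put

$$\begin{aligned}u_e&=\langle\lambda j.\mathsf{tt},\ \ \lambda g.\lambda j.\,\mathsf{match}\ R\,\bar e\,j\ \{\mathsf{in}_1x\Rightarrow g(\mathsf{succ}\,j),\ \mathsf{in}_2b\Rightarrow b\}\rangle,\\ t_e&=\lambda n.\ \mathsf{it}(n,u_e)\,\bar0.\end{aligned}$$

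For any term $n$, the law $(\eta^+)$ at $\mathsf{Bool}$ gives

$$\mathsf{it}(n,u_e)\,\bar j\equiv\mathsf{match}\ \mathsf{iszero}\,n\ \{\mathsf{in}_1x\Rightarrow\mathsf{tt},\ \mathsf{in}_2x\Rightarrow(\pi_2u_e)\ \mathsf{it}(\mathsf{pred}\,n,u_e)\ \bar j\}.$$

Suppose that machine $e$ halts at step $k$ with output $\mathsf{tt}$. Downward induction on $j\le k$ shows, for every term $n$, that both branches are convertible with $\mathsf{tt}$. By $(\eta^+)$, so is the whole match. Hence $t_e\equiv\lambda n.\mathsf{tt}$.

Suppose instead that it halts at step $k$ with output $\mathsf{ff}$. Then $t_e\,\overline{k+1}$ reduces to $\mathsf{ff}$. By consistency, $t_e\not\equiv\lambda n.\mathsf{tt}$.

A decision procedure for conversion would therefore separate the two sets. ∎

## 7 Conclusions

### 7.1 Summary of Results

Extensional sums and existential types are compatible with decidable conversion in the presence of impredicative polymorphism, higher kinds and inductive types. Soundness of readback and preservation of values hold for arbitrary computation rules. Deciding conversion for a particular signature thus comes down to proving oracle termination, for which strong normalization of an untyped nondeterministic reduction suffices. Theorem 6.3.2 shows that confluence and strong normalization of the rules alone do not suffice.

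### 7.2 Further Work

With dependent types, assumptions about queries affect conversion of types, so local conversion and typing would have to be developed together. Cavallo and Höfer (2026, Remark 3.4) discuss the corresponding decision problem.

Our construction is operational. It would be useful to derive it from a universal property, as Berry and Fiore do in the simply typed case, and to replace compactness by inductively generated covers. A constructive account of that kind could then be formalized and its algorithm extracted.
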